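# The Burris–Willard conjecture is false: centralizer clones can require generators of arity $k^{k-o(k)}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burris and Willard conjectured in 1987 that every centralizer clone on a set of size $k\ge 3$ is the double centralizer of its $k$-ary part. We disprove this for every $k\ge 12$. We also show that the least arity that works for all centralizer clones on $k$ elements is $((1-o(1))k)^k$.

## 1. Introduction

All operations have finite positive arity and act coordinatewise on tuples. An $n$-ary operation $g$ on a finite set $A$ *commutes* with an $r$-ary operation $f$ if
$$g(f(x^1,\dots,x^r))=f(g(x^1),\dots,g(x^r))\qquad\text{for all }x^1,\dots,x^r\in A^n .$$
This relation is symmetric. For a set $F$ of operations, let $F^*$ be the set of operations commuting with every member of $F$, and let $F^{(m)}$ be the set of $m$-ary members of $F$. The sets of the form $F^*$ are the *centralizer clones*, also called *primitive positive clones*. They are exactly the sets $C$ with $C^{**}=C$.

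Following Behrisch [1], let $\operatorname{cdeg}(k)$ be the least $m$ such that $C=(C^{(m)})^{**}$ for every centralizer clone $C$ on a $k$-element set.

**Conjecture** (Burris and Willard [2, p. 429]). $\operatorname{cdeg}(k)\le k$ for all $k\ge3$.

### Previous results

The history is described in detail in [1].

- Burris and Willard [2] proved that a finite set carries only finitely many centralizer clones, and that $\operatorname{cdeg}(k)\le 4+k^{k^4-k^3+k^2}$. They also announced the bound $k^k$. According to [1], no proof of that bound had been published.
- Post's lattice gives $\operatorname{cdeg}(2)=3$. Danil'čenko's classification of centralizer clones on three elements gives the conjecture for $k=3$; see [3] and [1].
- An example in [3] gives $\operatorname{cdeg}(k)\ge k$ for $k\ge3$. To my knowledge this was the best lower bound.
- Snow [5] proved the conjectured bound for several classes of algebras. He also constructed clones $C$ with $(C^{(m)})^{**}\ne C^{**}$ for all $m<(k-1)^2$. Behrisch [1] proved that these clones are not centralizer clones, so they do not contradict the conjecture.

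### New results

**Theorem 1.** For every $k\ge 11$ we have $\operatorname{cdeg}(k)\ge (k-8)^2$. In particular, the Burris–Willard conjecture fails for every $k\ge12$.

**Theorem 2.** There is a constant $c$ such that, for all sufficiently large $k$,
$$\operatorname{cdeg}(k)\ \ge\ k^{\,k-c\,k^{2/3}\log k}.$$

**Theorem 3.** Let $C$ be any clone on a $k$-element set, and let $m=\max(k^4,k^{k-1})$. Then $(C^{(m)})^*=C^*$. In particular, $\operatorname{cdeg}(k)\le k^{k-1}$ for $k\ge5$.

Theorem 3 proves the announced bound $k^k$ for $k\ge4$ and improves it for $k\ge5$. Together, Theorems 2 and 3 give
$$\lim_{k\to\infty}\frac{\operatorname{cdeg}(k)^{1/k}}{k}=1 .$$
The same bounds hold for Snow's version of the problem, in which $C$ ranges over all clones. The individual cases $4\le k\le 11$ of the conjecture are not decided here.

### Method

Centralizer clones fit the two-sided viewpoint of Lucyshyn-Wright [4]. There, a stable algebraic dual adjunction is described by one object carrying two algebraic structures, each the commutant of the other. For finitary operations on a set, this is a pair $(C,C^*)$ in the classical Galois connection of commutation. The $n$-ary operations of either structure are the homomorphisms $A^n\to A$ of the other.

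We construct $C$ by prescribing the structure on the other side. We arrange that the members of $C$ are the projections and certain non-surjective homomorphisms $A^n\to A$ of a unary algebra. We then design the unary algebra so that the image of such a homomorphism can contain a given set $W$ only when $n$ is large. The proofs are self-contained.

**Notation.** Put $[n]=\{1,\dots,n\}$. Arguments of operations may be indexed by any nonempty finite set. The *columns* of a list $x^1,\dots,x^r$ of $n$-tuples are the tuples $(x^1_\nu,\dots,x^r_\nu)$ for $\nu\in[n]$.

## 2. Reduction to unary algebras

A *frame* $(A,0,U,\rho)$ consists of a finite set $A$, an element $0\in A$, a set $U$ of maps $A\to A$, and a map $\rho:A\to A$ with $\rho\rho=\rho$ and $\rho(0)=0$. An operation $g:A^n\to A$ is *admissible* if
$$g(0,\dots,0)=0,\qquad g(\rho x)=g(x),\qquad g(ux)=u(g(x))$$
for all $x\in A^n$ and $u\in U$.

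**Lemma 4.** Suppose that $\rho(1)=0$ for some element $1\ne0$ of $A$. Then for every nonempty $W\subseteq A$, the set
$$C_W=\{\text{projections}\}\cup\{g\text{ admissible}: W\not\subseteq\operatorname{im}g\}$$
is a centralizer clone.

*Proof.* Let $w=(w_1,\dots,w_s)$ enumerate $W$. For every $\ell\ge1$ and $R\subseteq A^\ell$ define $f_R:A^s\times A^\ell\to A$, and also define $f':A^s\times A\to A$, by
$$
f_R(x,y)=\begin{cases}1&\text{if }x=w\text{ and }y\in R,\\0&\text{otherwise,}\end{cases}
\qquad
f'(x,y)=\begin{cases}\rho(y)&\text{if }x=w,\\ y&\text{otherwise.}\end{cases}
$$
(A two-valued operation similar to $f_R$ occurs in Snow's example.) Let $F$ consist of the members of $U$, the operation $f'$, and all the $f_R$. We show that $F^*=C_W$. Both sets contain the projections. Let $g:A^n\to A$.

*Case 1: $W\subseteq \operatorname{im}g$.* We must show that if $g\in F^*$, then $g$ is a projection. Choose $x^i\in A^n$ with $g(x^i)=w_i$. Let $y^1,\dots,y^\ell$ enumerate $A^n$, and let $R$ be the set of columns of this enumeration. Then
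$$f_R(x^1,\dots,x^s,y^1,\dots,y^\ell)=f_{A^\ell}(x^1,\dots,x^s,y^1,\dots,y^\ell).$$
Applying $g$ and using commutation gives $f_R(w,g(y^1),\dots,g(y^\ell))=1$. Hence $(g(y^1),\dots,g(y^\ell))\in R$, which says that $g$ is a projection.

*Case 2: $W\not\subseteq\operatorname{im}g$.* We must show that $g\in F^*$ if and only if $g$ is admissible. The tuple $(g(x^1),\dots,g(x^s))$ never equals $w$. On the other hand, the set of positions at which the column of $x^1,\dots,x^s$ equals $w$ can be any subset of $[n]$.

Therefore $g$ commutes with all $f_R$ exactly when $g$ is $0$ on $\{0,1\}^n$. Likewise, $g$ commutes with $f'$ exactly when its value is unchanged by applying $\rho$ to any subset of its arguments. Since $\rho\rho=\rho$, this is equivalent to $g(\rho y)=g(y)$ for all $y$. Given this identity, $g$ is $0$ on $\{0,1\}^n$ if and only if $g(0,\dots,0)=0$. ∎

**Lemma 5.** Let $(A,0,U,\rho)$ be a frame, let $\emptyset\neq W\subseteq A$, and let $h$ be admissible with $W\subseteq\operatorname{im}h$. Suppose that every admissible operation whose image contains $W$ has arity at least $d$.

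(a) If $h$ is not surjective and $\rho^{-1}(0)\ne\{0\}$, then $\operatorname{cdeg}(|A|)\ge d$.

(b) In any case, $\operatorname{cdeg}(k)\ge d$ for every $k>|A|$.

*Proof.* (a) By Lemma 4, $C_A$ and $C_W$ are centralizer clones. As $h$ is not surjective, it belongs to $C_A$ and is not a projection. Thus $h\in C_A\setminus C_W$. For $m<d$ we have $C_A^{(m)}\subseteq C_W$, and so $(C_A^{(m)})^{**}\subseteq C_W$. Hence $(C_A^{(m)})^{**}\ne C_A$.

(b) Take $A'\supset A$ of size $k$. Let $\pi:A'\to A$ fix $A$ pointwise and send the new elements to $0$. Consider the frame $(A',0,\{u\pi:u\in U\},\rho\pi)$. The operation $x\mapsto h(\pi x)$ is admissible for this frame, is not surjective, and has $W$ in its image.

Let $g'$ be any $n$-ary admissible operation of the new frame with $W\subseteq\operatorname{im}g'$. Then $g=\pi\circ g'|_{A^n}$ is admissible for the old frame. Since $g'(x)=g'(\rho\pi x)$ and $\rho\pi x\in A^n$, the image of $g$ contains $W$. So $n\ge d$, and (a) applies to the new frame. ∎

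## 3. Proof of Theorem 1

Let $q=k-8\ge3$. Take distinct symbols and put
$$A_0=\{0,e_1,e_2\}\cup\{y_s:s\in\mathbb Z_q\},\qquad A=A_0\cup\{\mu,p_1,p_2,b_1,b_2\}.$$
Then $|A|=k$. For $s\in\mathbb Z_q\setminus\{1,2\}$ we use $e_s$ as a second name for $y_s$. Thus the $q$ elements $e_s$ are distinct.

Let $U=\{\sigma,\tau,u_1,u_2\}$ be as follows, where $s\in\mathbb Z_q$, $i\in\{1,2\}$, and **all unlisted values are $0$**:
$$
\begin{aligned}
\sigma&:\quad y_s\mapsto y_{s+1},\quad \mu\mapsto\mu;\\
\tau&:\quad e_s\mapsto y_s,\quad b_1\mapsto\mu,\quad b_2\mapsto\mu;\\
u_i&:\quad e_i\mapsto e_i,\quad p_i\mapsto p_i,\quad b_i\mapsto p_i .
\end{aligned}
$$
Let $\rho$ fix $A_0$ pointwise and send the other five elements to $0$. Each member of $U$ preserves both $A_0$ and $(A\setminus A_0)\cup\{0\}$, so it commutes with $\rho$. Put $W=\{b_1,b_2\}$. For a tuple $x$, write $[x=a]$ for the set of positions where $x$ has entry $a$.

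### 3.1. An admissible operation whose image contains $W$

Index the arguments by $\Omega=\mathbb Z_q^2$. For $i\in\{1,2\}$, an *$i$-line* is a set $\{\omega\in\Omega:\omega_i=s\}$ with $s\in\mathbb Z_q$. For $c\in\mathbb Z_q$ define the tuples
$$Y^{i,c}=(y_{\omega_i+c})_{\omega\in\Omega},\qquad E^{i,c}=(e_{\omega_i+c})_{\omega\in\Omega}.$$
Note that $[E^{i,c}=e_i]$ is an $i$-line. Define $h_0:A_0^\Omega\to A$ as follows.

- If $x$ is one of the tuples $Y^{i,c}$, put $h_0(x)=\mu$.
- If $[x=e_i]$ is an $i$-line, where $i\in\{1,2\}$, put $h_0(x)=b_i$ when $x=E^{i,c}$ for some $c$, and $h_0(x)=p_i$ otherwise.
- In all other cases put $h_0(x)=0$.

The cases do not overlap, because $Y^{i,c}$ has no entry $e_1$ or $e_2$ and every $1$-line meets every $2$-line.

We check that $h_0$ commutes with $U$. The tuples $\sigma x$ and $\tau x$ have no entry $e_1$ or $e_2$, so $h_0$ sends them into $\{0,\mu\}$. Moreover,
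$$\sigma x=Y^{i,c}\iff x=Y^{i,c-1},\qquad \tau x=Y^{i,c}\iff x=E^{i,c}.$$
Thus $h_0(\sigma x)=\mu$ exactly when $h_0(x)=\mu$, and $h_0(\tau x)=\mu$ exactly when $h_0(x)\in W$. This gives commutation with $\sigma$ and $\tau$.

The tuple $u_ix$ equals $e_i$ on $[x=e_i]$ and $0$ elsewhere. Hence $h_0(u_ix)$ is $p_i$ if $[x=e_i]$ is an $i$-line, and $0$ otherwise. The same is true of $u_i(h_0(x))$.

It follows that $h(x)=h_0(\rho x)$ is admissible. It is not surjective, and its image contains $W$.

### 3.2. Every such operation has arity at least $q^2$

Let $g:A^n\to A$ be admissible with $W\subseteq\operatorname{im}g$. For $Z\subseteq[n]$, let $e_i^Z$ be the tuple equal to $e_i$ on $Z$ and $0$ elsewhere. Put
$$\mathcal P_i=\{Z\subseteq[n]:g(e_i^Z)=p_i\}\qquad(i=1,2).$$
Commutation with $u_i$ gives, for $x\in A_0^n$,
$$g(x)\in\{p_i,b_i\}\iff [x=e_i]\in\mathcal P_i. \tag{1}$$
Consequently,
$$\text{every member of }\mathcal P_1\text{ meets every member of }\mathcal P_2. \tag{2}$$
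Indeed, two disjoint members could be written as $[x=e_1]$ and $[x=e_2]$ for a single $x\in A_0^n$, contradicting (1).

Fix $i\in\{1,2\}$. By $\rho$-invariance there is $x\in A_0^n$ with $g(x)=b_i$. The sets $Z_s=[x=e_s]$, for $s\in\mathbb Z_q$, are pairwise disjoint. We claim that they all belong to $\mathcal P_i$.

For $0\le c<q$, let $x^{(c)}$ equal $e_{s+c}$ on $Z_s$ for each $s$, and $0$ elsewhere. Then $\tau x^{(c)}=\sigma^c\tau x$, so
$$\tau(g(x^{(c)}))=\sigma^c\tau(b_i)=\mu.$$
Thus $g(x^{(c)})\in\{b_1,b_2\}$. By (1), $Z_{1-c}\in\mathcal P_1$ or $Z_{2-c}\in\mathcal P_2$. Writing $S_l=\{s:Z_s\in\mathcal P_l\}$ and letting $c$ vary, we obtain
$$|S_1|+|S_2|\ge q\ge3 .$$
If $S_1$ and $S_2$ were both nonempty, then (2) and the disjointness of the $Z_s$ would force them to be the same singleton, contradicting this inequality. Since $i\in S_i$ by (1), we get $S_{3-i}=\emptyset$ and $S_i=\mathbb Z_q$, as claimed.

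So each of $\mathcal P_1$ and $\mathcal P_2$ contains a family of $q$ pairwise disjoint sets. The $q^2$ intersections between the two families are pairwise disjoint, and they are nonempty by (2). Hence $n\ge q^2$.

Lemma 5(a) now gives $\operatorname{cdeg}(k)\ge (k-8)^2$, which exceeds $k$ for $k\ge12$. ∎

For $k=12$ the counterexample can be stated concretely. Define a binary operation $f$ by $f(b_1,b_2)=\mu$ and $f=0$ elsewhere. Every member of the centralizer clone $C_A$ of arity at most $15$ commutes with $f$, but its $16$-ary member $h$ does not.

## 4. Encoding relations by unary maps

For Theorem 2 we use a pointed version of the standard encoding of a relation by its set of tuples and its coordinate maps.

A *system* consists of finitely many finite sets, called *sorts*, and finitely many relations $R\subseteq X_1\times\dots\times X_\ell$ between sorts. Each sort has a distinguished element $0$. Each relation contains the all-zero tuple, which we regard as its element $0$.

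An $n$-ary *polymorphism* $\chi$ consists of a map $X^n\to X$ for each sort $X$, subject to the following condition: whenever all columns of $x^1,\dots,x^\ell$ lie in a relation $R$ of the system, so does $(\chi(x^1),\dots,\chi(x^\ell))$. Call $\chi$ *strict* if $\chi(x)=0$ whenever $x$ has an entry $0$.

The *parts* of a system are its sorts and its relations. Let $A$ be the disjoint union of the parts, with all their zeros identified. Let $U$ consist of the following maps:

- for each part $P$, the map $\varepsilon_P$ that is the identity on $P$ and $0$ elsewhere;
- for each relation $R$ and each coordinate $i$ of $R$, the map $\pi_{R,i}$ that takes the $i$th coordinate on $R$ and is $0$ elsewhere.

**Lemma 6.**

(a) If $g:A^n\to A$ commutes with $U$, then its restrictions to the sorts form a polymorphism $\chi$. If a tuple $r$ of a relation $R$ lies in $\operatorname{im}g$, then $r=(\chi(x^1),\dots,\chi(x^\ell))$ for some $x^1,\dots,x^\ell$ with all columns in $R$.

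(b) Let $\chi$ be a strict $n$-ary polymorphism. Define $h:A^n\to A$ to be $\chi$ on $X^n$ for each sort $X$, to be $x\mapsto(\chi(\pi_{R,i}x))_i$ on $R^n$ for each relation $R$, and to be $0$ elsewhere. Then $h$ commutes with $U$.

*Proof.* (a) The fixed points of $\varepsilon_P$ are the elements of $P$, so $g(P^n)\subseteq P$. For $x\in R^n$, the tuple $g(x)\in R$ has coordinates $\pi_{R,i}(g(x))=\chi(\pi_{R,i}x)$. Thus $\chi$ is a polymorphism. If $g(x)=r\in R$ for some $x\in A^n$, then $g(\varepsilon_Rx)=r$ and $\varepsilon_Rx\in R^n$. This proves the second statement.

(b) By strictness, $h$ is well defined and vanishes on every tuple with an entry $0$. Let $u$ be $\varepsilon_P$ or $\pi_{P,i}$. If $x\in P^n$, then $h(ux)=u(h(x))$ by definition. If $x\notin P^n$, then $ux$ has an entry $0$, so $h(ux)=0$. In that case $h(x)$ is $0$ or lies outside $P$, so $u(h(x))=0$ as well. ∎

## 5. Proof of Theorem 2

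In Section 3, two values in the image forced two independent families of $q$ sets of positions. Now $t^3$ values will force $3t^3$ independent partitions into $t$ blocks each, while the algebra has only $t^3+O(t^2\log t)$ elements.

### 5.1. Predicates and rules

Fix $t\ge2$ and put
$$T=[t],\qquad J=T^3,\qquad V=J\times\{1,2,3\},\qquad \Omega=T^V .$$
Thus $|\Omega|=(t^3)^{t^3}$. For $v\in V$, let $\xi_v\in T^\Omega$ be the coordinate function $\xi_v(\omega)=\omega(v)$. These functions are pairwise distinct.

An element $(j,i)\in V$ consists of four numbers $j_1,j_2,j_3,i$. Write each in binary with the same number $O(\log t)$ of digits. Let $\mathcal S$ be the family of subsets of $V$ obtained by prescribing one digit of one of the four numbers. Then:

- **(S1)** $|\mathcal S|=O(\log t)$, the family is closed under complements, and any two distinct elements of $V$ are separated by a member of $\mathcal S$.
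- **(S2)** For each $S\in\mathcal S$ and $i\in\{1,2,3\}$ we can fix a two-element set $K=K(S,i)\subset\{1,2,3\}$ containing $i$, such that whether $(j,i)\in S$ depends only on $j|_K$.

We identify a set of positions with a tuple over $\{+,-\}$, where $+$ means membership. Then $[y=s]$ and intersection $x\wedge x'$ are computed coordinatewise.

We introduce predicate symbols $p$, each with a domain $D_p$ and an intended meaning $M_p\subseteq D_p^\Omega$.

| $p$ | $D_p$ | $M_p$ |
|---|---|---|
| $Q_S$, for $S\in\mathcal S$ | $T$ | $\{\xi_v:v\in S\}$ |
| $P_S$, for $S\in\mathcal S$ | $\{+,-\}$ | the functions on $\Omega$ depending only on the coordinates in $S$ |
| $N$ | $\{+,-\}$ | the functions on $\Omega$ taking the value $+$ somewhere |

For $S\in\mathcal S$ and $s\in T$, consider the rules
$$
\begin{aligned}
&\text{(R1)}& Q_S(y)&\ \Rightarrow\ P_S([y=s]),\\
&\text{(R2)}& Q_S(y)&\ \Rightarrow\ N([y=s]),\\
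&\text{(R3)}& P_S(x),\ P_S(x')&\ \Rightarrow\ P_S(x\wedge x'),\\
&\text{(R4)}& P_S(x),\ N(x),\ P_{V\setminus S}(x'),\ N(x')&\ \Rightarrow\ N(x\wedge x').
\end{aligned}
$$
All of them hold for the intended meanings. This is immediate for (R1)–(R3). For (R4), take $\omega,\omega'$ with $x(\omega)=x'(\omega')=+$. Then $x\wedge x'$ is $+$ at the point that agrees with $\omega$ on $S$ and with $\omega'$ outside $S$.

An *instance* of a rule is the list of arguments of its premises and conclusion, evaluated at single domain elements. Explicitly, the instances are:

- for (R1) and (R2), the pair $(s,+)$ and the pairs $(a,-)$ with $a\in T\setminus\{s\}$;
- for (R3), the triples $(a,a',a\wedge a')$ with $a,a'\in\{+,-\}$;
- for (R4), the tuples $(a,a,a',a',a\wedge a')$ with $a,a'\in\{+,-\}$.

### 5.2. The system

For each two-element set $K\subset\{1,2,3\}$ there is a sort $L_K=T^K\cup\{0\}$. For each predicate $p$ there is a sort
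$$X_p=(D_p\times\{\bot,\top\})\cup\{0\}.$$
An element $(a,c)\in X_p$ has *value* $a$, and it is *true* if $c=\top$. The element $0$ is not true.

There are four kinds of relations.

**(A)** The relation $\Gamma\subseteq L_{\{1,2\}}\times L_{\{1,3\}}\times L_{\{2,3\}}$ consists of all triples with at most one nonzero entry, together with the triples
$$\gamma_j=(j|_{\{1,2\}},\,j|_{\{1,3\}},\,j|_{\{2,3\}})\qquad(j\in J).$$

**(B)** For $S\in\mathcal S$ and $i\in\{1,2,3\}$, put $K=K(S,i)$. The relation $B_{S,i}\subseteq L_K\times X_{Q_S}$ consists of all pairs $(0,w)$, together with all pairs $(j|_K,(j_i,c))$ with $j\in J$ such that $c=\top$ or $(j,i)\notin S$.

**(C)** Each rule with premise predicates $p_1,\dots,p_\ell$ and conclusion predicate $p$ gives a relation in $X_{p_1}\times\dots\times X_{p_\ell}\times X_p$. It consists of the tuples $(w_1,\dots,w_\ell,w)$ satisfying one of the following conditions:

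- some $w_i$ is $0$;
- all entries are nonzero, their values form an instance of the rule, and $w$ is true if all the $w_i$ are true.

**(D)** The unary relation $\{0,(-,\bot)\}\subseteq X_N$.

Form $A=A_t$ and $U$ as in Section 4. Let $\rho$ send the element $(-,\top)$ of the sort $X_N$ to the element $(-,\bot)$ of that sort, and fix every other element of $A$. Put $W=\{\gamma_j:j\in J\}$.

We count the elements. The relation $\Gamma$ has $t^3+3t^2+1$ tuples. The sorts have $O(t^2)$ elements in total. There are $O(\log t)$ relations of kind (B), each of size $O(t^2)$. Rules (R1) and (R2) give $O(t\log t)$ relations of size $O(t)$. The remaining $O(\log t)$ relations have bounded size. Hence
$$t^3<|A_t|=t^3+O(t^2\log t). \tag{3}$$

### 5.3. An admissible operation whose image contains $W$

Define $\omega_0\in\Omega$ by $\omega_0(j,i)=j_i$. For $j\in J$, let $\zeta_{j,K}\in L_K^\Omega$ be the tuple $\omega\mapsto(\xi_{j,i}(\omega))_{i\in K}$. Define $\chi$ on $\Omega$-tuples as follows.

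- On $L_K^\Omega$, put $\chi(\zeta_{j,K})=j|_K$ for $j\in J$, and let $\chi$ be $0$ elsewhere.
- For $x\in X_p^\Omega$, put $\chi(x)=0$ if $x$ has an entry $0$. Otherwise let $\bar x\in D_p^\Omega$ be the tuple of values of $x$, and put $\chi(x)=(\bar x(\omega_0),c)$, where $c=\top$ if and only if $\bar x\in M_p$.

These maps are strict. We check that they preserve each relation.

**(A)** Let $(z_K)_K$ have all columns in $\Gamma$. If at most one $\chi(z_K)$ is nonzero, there is nothing to prove. Otherwise $z_K=\zeta_{j,K}$ and $z_{K'}=\zeta_{j',K'}$ for some $K\ne K'$. Every column then has two nonzero entries, so it is of the form $\gamma_a$. Hence there are $y_1,y_2,y_3\in T^\Omega$ of which the three given tuples are the pairings. For the common index $i\in K\cap K'$ we get $\xi_{j,i}=y_i=\xi_{j',i}$, so $j=j'$. As $K\cup K'=\{1,2,3\}$, we have $y_l=\xi_{j,l}$ for all $l$. The image triple is therefore $\gamma_j$.

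**(B)** Let $z,x$ have all columns in $B_{S,i}$. We may assume that $\chi(z)\ne0$, so $z=\zeta_{j,K}$ for some $j$. Then $x$ has no entry $0$, and $\bar x=\xi_{j,i}$. Thus $\chi(x)=(j_i,c)$, where $c=\top$ exactly when $(j,i)\in S$. So $(\chi(z),\chi(x))\in B_{S,i}$.

**(C)** Let $x^1,\dots,x^\ell,x$ have all columns in the relation of a rule. We may assume that every $\chi(x^i)$ is nonzero. Then no $x^i$ has an entry $0$, so in every column all entries are nonzero and the values form an instance. In particular this holds at $\omega_0$, so the values of $\chi(x^1),\dots,\chi(x^\ell),\chi(x)$ form an instance. If all $\chi(x^i)$ are true, then so is $\chi(x)$, because the rule holds for the intended meanings.

**(D)** A tuple over $\{0,(-,\bot)\}$ is sent to $0$ if it has an entry $0$, and to $(-,\bot)$ otherwise.

Thus $\chi$ is a strict polymorphism. Let $h:A^\Omega\to A$ be the operation given by Lemma 6(b). The map $\rho$ only changes a nonzero element of $X_N$ into another with the same value, and $\chi$ depends only on values on that sort. So $h(\rho x)=h(x)$, and $h$ is admissible.

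For each $j\in J$, the three tuples $\zeta_{j,K}$ have all columns in $\Gamma$, and their image triple is $\gamma_j$. Hence $W\subseteq\operatorname{im}h$.

### 5.4. Every such operation has arity at least $|\Omega|$

Let $g:A^n\to A$ be admissible with $W\subseteq\operatorname{im}g$. From now on, $\chi$ denotes the polymorphism obtained from $g$ by Lemma 6(a).

For $x\in D_p^n$, let $x^\top=((x_1,\top),\dots,(x_n,\top))\in X_p^n$. Say that *$p(x)$ holds* if $\chi(x^\top)$ is true.

**The rules (R1)–(R4) hold in this interpretation.** Mark every entry of the arguments of the premises and conclusion with $\top$. The resulting columns lie in the relation (C) of the rule, so the tuple of images under $\chi$ does too. If the images of the premises are true, then they are nonzero, and the definition of (C) makes the image of the conclusion true.

**If $N(x)$ holds, then $x$ has an entry $+$.** Suppose that $x=(-,\dots,-)$. By $\rho$-invariance and (D),
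$$\chi(x^\top)=\chi((-,\bot),\dots,(-,\bot))\in\{0,(-,\bot)\},$$
so $N(x)$ fails.

**There are tuples $y_v\in T^n$, for $v\in V$, such that $Q_S(y_v)$ holds whenever $v\in S\in\mathcal S$.** Fix $j\in J$. By Lemma 6(a) there are $z_K\in L_K^n$, with all columns in $\Gamma$, such that $\chi(z_K)=j|_K$ for each $K$. Every triple in $\Gamma$ agrees in its nonzero entries with some $\gamma_a$. For each $\nu\in[n]$, choose such an $a\in J$ for the $\nu$th column, and put $y_{j,i}(\nu)=a_i$ for $i=1,2,3$.

Suppose that $(j,i)\in S$, and let $K=K(S,i)$. Every column of $z_K,\,y_{j,i}^\top$ has the form $(0,w)$ or $(a|_K,(a_i,\top))$, so it lies in $B_{S,i}$. Hence $(j|_K,\chi(y_{j,i}^\top))\in B_{S,i}$. By (S2) and the definition of $B_{S,i}$, the second entry is true, as required.

Now fix any $\omega\in\Omega$. For nonempty $I\subseteq V$ put
$$x_I=\bigwedge_{v\in I}[y_v=\omega(v)]\ \in\{+,-\}^n .$$
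By (R1) and (R3), $P_S(x_I)$ holds whenever $I\subseteq S\in\mathcal S$.

We prove $N(x_I)$ by induction on $|I|$. If $I=\{v\}$, choose $S\in\mathcal S$ containing $v$ and apply (R2). If $|I|\ge2$, then (S1) gives $S\in\mathcal S$ with both $I\cap S$ and $I\setminus S$ nonempty. Apply the induction hypothesis and (R4) to $x_{I\cap S}$ and $x_{I\setminus S}$.

In particular $N(x_V)$ holds, so some position $\nu\in[n]$ satisfies $y_v(\nu)=\omega(v)$ for all $v\in V$. Thus every $\omega\in\Omega$ is a column of $(y_v)_{v\in V}$. Therefore $n\ge|\Omega|$.

### 5.5. Conclusion

Put $r=t^3$. By Lemma 5(b), $\operatorname{cdeg}(k)\ge r^r$ whenever $k>|A_t|$.

Given a large $k$, choose the largest $t$ with $|A_t|<k$. Then $r<k\le|A_{t+1}|$, so (3) gives $k-r=O(k^{2/3}\log k)$. Since
$$(k/r)^r=\Bigl(1+\frac{k-r}{r}\Bigr)^r\le e^{k-r}\le k^{k-r},$$
we obtain
$$\operatorname{cdeg}(k)\ \ge\ r^r\ \ge\ k^{\,k-2(k-r)}=k^{\,k-O(k^{2/3}\log k)}.\qquad∎$$

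## 6. Proof of Theorem 3

As in [2], we study the kernels of operations as congruences on powers of $A$.

Let $C$ be a clone on a $k$-element set $A$, and let $m=\max(k^4,k^{k-1})$. Let $f\in(C^{(m)})^*$ be $r$-ary and let $h\in C$ be $n$-ary. We must prove that
$$h(f(x^1,\dots,x^r))=f(h(x^1),\dots,h(x^r)) \tag{4}$$
for all $x^1,\dots,x^r\in A^n$.

**Step 1: (4) holds when $x^1,\dots,x^r$ have at most $m$ distinct columns.** In this case there are a map $\alpha:[n]\to[m]$ and tuples $z^i\in A^m$ with $x^i=z^i\circ\alpha$. The operation $z\mapsto h(z\circ\alpha)$ belongs to $C^{(m)}$, so it commutes with $f$. This gives (4).

**Step 2: the kernel of $h$ is a congruence of $(A;f)^n$.** It suffices to change one argument of $f$ at a time. We treat the first; the others are identical.

Let $a,b,c^2,\dots,c^r\in A^n$ with $h(a)=h(b)$, and put
$$a'=f(a,c^2,\dots,c^r),\qquad b'=f(b,c^2,\dots,c^r).$$
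Partition $[n]$ according to the columns of $a,b,a',b'$. There are at most $k^4$ blocks. Let $\beta:[n]\to[n]$ send each position to a fixed representative of its block, and put $d^i=c^i\circ\beta$. Composition with $\beta$ fixes $a,b,a',b'$, so
$$a'=f(a,d^2,\dots,d^r),\qquad b'=f(b,d^2,\dots,d^r).$$
Both argument lists now have at most $k^4$ distinct columns. By Step 1,
$$h(a')=f(h(a),h(d^2),\dots,h(d^r))=f(h(b),h(d^2),\dots,h(d^r))=h(b').$$

**Step 3: (4) holds in general.** Choose one representative from each class of the kernel of $h$, taking one of the representatives to be a constant tuple. There are at most $k$ representatives, so together they have at most $k^{k-1}$ distinct columns. Let $\tilde x^i$ be the representative of $x^i$. By Steps 2 and 1,
$$h(f(x^1,\dots,x^r))=h(f(\tilde x^1,\dots,\tilde x^r))=f(h(\tilde x^1),\dots,h(\tilde x^r))=f(h(x^1),\dots,h(x^r)).$$

Thus $(C^{(m)})^*\subseteq C^*$, and the reverse inclusion is trivial. If $C$ is a centralizer clone, then $(C^{(m)})^{**}=C^{**}=C$. ∎

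## References

[1] M. Behrisch, *A note on the Burris–Willard conjecture*, arXiv:2011.09027 (2020).

[2] S. Burris and R. Willard, *Finitely many primitive positive clones*, Proc. Amer. Math. Soc. **101** (1987), 427–430.

[3] A. F. Danil'čenko, *Parametric expressibility of functions of three-valued logic*, Algebra and Logic **16** (1977), 266–280.

[4] R. B. B. Lucyshyn-Wright, *Dual adjunctions between enriched algebraic categories*, arXiv:2608.18358 (2026).

[5] J. W. Snow, *Generating primitive positive clones*, Algebra Universalis **44** (2000), 169–185.
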